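# Avalanche threshold of the three-parameter sand pile beyond the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorenz model of a sand pile with a fluctuating slope is studied without eliminating any variable. The exponent that decides whether a stationary flow exists is written exactly as an average over a Brownian bridge. In an explicit range of relaxation times, each subcritical slope is shown to have exactly one critical noise intensity. This range contains the classical Lorenz values $\sigma=10$, $\beta=8/3$, and in it the result proves a conjecture of Coti Zelati and Hairer. Their second conjecture, that noise cannot stop a supercritical flow, is disproved for all relaxation times.

## 1. Introduction

Olemskoi [1] described avalanche formation by a Lorenz system for two velocity components and the slope of a pile. His main result, developed further in [2], is a phase diagram in terms of the driven slope $S_0$ and the noise intensities. It comes from removing two variables adiabatically and locating the extrema of the distribution of the third. When only the slope fluctuates, with intensity $I$, it gives the threshold $S_c=1+2I$. This procedure does not determine whether the full system has a stationary flow.

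That question was taken up by Coti Zelati and Hairer [3] for the Lorenz system with parameters $\sigma,\beta,\rho$ and noise of amplitude $\hat\alpha$ in the third equation. For $\rho<1$ they proved that there is no stationary flow when $\hat\alpha<\alpha_\star$, and that there is one when $\hat\alpha>\alpha^\star$. In the remark after their main theorem they state two expectations that they could not prove: that $\alpha_\star=\alpha^\star$, and that for $\rho>1$ the flow survives at every noise level. Hairer and Stacy [4] have generalized the strong-noise asymptotics, and Benaïm, Hahn and Tough [5] have proved convergence to the stationary state in each phase. To our knowledge both questions have remained open.

The same linear stability problem arises for an oscillator with random frequency. For white noise it is exactly solvable, and Mallick and Marcq [6] found a re-entrant transition. For the colored noise that occurs here, it has been treated by expansions, closures and simulation [7].

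We obtain estimates valid at all noise intensities. They prove $\alpha_\star=\alpha^\star$ for every $\rho<1$ when $4\beta\le1+\sigma$, and for $0\le\rho<1$ when $\beta/(1+\sigma)$ is large. For all $\sigma,\beta$ they refute the second expectation and show that the fluxless domain is star-shaped. Uniqueness of the threshold at intermediate $\beta/(1+\sigma)$ is not settled in general.

Sec. 2 introduces the model, Sec. 3 gives the proofs, and Sec. 4 collects the results.

## 2. Noiseless case

The dimensionless velocities $u,v$ and the slope $S$ obey [1]

$$\dot u=-u+v,\qquad \epsilon\dot v=-v+uS,\qquad \delta\dot S=S_0-S-uv,\tag{1}$$

where $\epsilon,\delta>0$ are ratios of relaxation times. In the time $t/\epsilon$, the variables $\sqrt\beta\,u$, $\sqrt\beta\,v$, $S_0-S$ satisfy the standard Lorenz equations with

$$\sigma=\epsilon,\qquad\beta=\epsilon/\delta,\qquad\rho=S_0 .$$

The first two equations of (1) give $\epsilon\ddot u+(1+\epsilon)\dot u+(1-S)u=0$. With $\tau=(1+\epsilon)t/2\epsilon$ and $u=e^{-\tau}\psi$, this becomes

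$$\psi''=[E+k(S-S_0)]\psi,\qquad k=\frac{4\epsilon}{(1+\epsilon)^2},\qquad E=1+k(S_0-1).\tag{2}$$

In the state of rest $S=S_0$, and a small velocity grows at the rate $\sqrt{E_+}-1$, where $E_+=\max(E,0)$. Thus the noiseless threshold $S_0=1$ corresponds to $E=1$. The value $E=0$ corresponds to the slope

$$S_*=-(1-\epsilon)^2/4\epsilon\le0 .$$

## 3. Noise influence

Additive noise in either velocity destroys the invariance of the axis $u=v=0$, so no strictly fluxless state remains. We therefore add noise only to the slope equation, in the form $I^{1/2}\xi(t)$ with $\langle\xi(t)\xi(t')\rangle=2\delta(t-t')$. In the notation of [3], $\hat\alpha^2=2\epsilon I/\delta^2$.

On the axis, $S$ is an Ornstein–Uhlenbeck process, and (2) reads

$$\psi''=[E+az(\tau)]\psi,\qquad \langle z(\tau)z(0)\rangle=C(\tau)=e^{-g|\tau|}.\tag{3}$$

Here $z$ is centered and Gaussian, and

$$a=k\sqrt{I/\delta},\qquad g=\frac{2\epsilon}{\delta(1+\epsilon)}=\frac{2\beta}{1+\sigma}.$$

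Let $\gamma(E,a,g)\ge0$ be the Lyapunov exponent of (3). We use the following results of [3, Secs. 3 and 4]. The pair formed by $z$ and the direction of $(\psi,\psi')$ is a strong Feller process with transition densities and a unique stationary law. The mean growth rate of the velocities under this law is $\gamma-1$, and its sign determines the phase:

- If $\gamma<1$, the Gaussian state on the axis is the only stationary distribution. This is the *fluxless phase*.
- If $\gamma>1$, there is exactly one more ergodic stationary distribution, and it gives no weight to the axis. This is the *avalanche phase*.

It remains to find the solutions of $\gamma=1$.

### Exact expression for the exponent

Let $N(\lambda)$ be the integrated density of states of $-d^2/d\tau^2+az$. For $\operatorname{Im}E\ne0$, let $w=\psi'/\psi$ for the solution that is square integrable at $-\infty$. Then $w$ is stationary, and the Thouless relation holds in the form [8,9]

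$$\gamma=\operatorname{Re}\langle w\rangle,\qquad\frac{d\langle w\rangle}{dE}=\int\frac{dN(\lambda)}{\lambda+E}.\tag{4}$$

For $\theta>0$, the Feynman–Kac formula for a Gaussian potential [9] gives

$$\tilde N(\theta)\equiv\int e^{-\theta\lambda}dN=(4\pi\theta)^{-1/2}\Big\langle\exp\Big[\tfrac12a^2\theta^2Q\big(g\sqrt{2\theta}\big)\Big]\Big\rangle,\tag{5}$$

$$Q(m)=\int_0^1\!\!\int_0^1e^{-m|b(s)-b(s')|}\,ds\,ds',$$

where the average is over a standard Brownian bridge $b$. With $B(p)=\int_0^1e^{ipb(s)}ds$ we have

$$Q(m)=\int\frac{2|B(p)|^2}{m+p^2/m}\,\frac{dp}{2\pi}.\tag{6}$$

Hence, for $\operatorname{Re}m>0$,

$$|Q|\le1,\qquad|\arg Q|\le|\arg m|.\tag{7}$$

Both sides of (5) are analytic in $\operatorname{Re}\theta>0$, so they agree there. For $\operatorname{Im}E<0$ and $\eta>0$,

$$\int\frac{e^{-\eta(\lambda+E)}}{\lambda+E}\,dN=\int_\eta^{\eta+i\infty}e^{-\theta E}\tilde N(\theta)\,d\theta .$$

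Where $\arg\theta\ge\pi/3$, (7) gives $\operatorname{Re}(\theta^2Q)\le0$. On the rest of the path $|\theta|\le2\eta$. Thus $|\tilde N|\le\mathrm{const}\,|\theta|^{-1/2}$ uniformly for small $\eta$, and we may let $\eta\to0$. We put $\theta=iy^2$ and integrate (4) in $E$, which for real $E$ yields

$$\gamma=\sqrt{E_+}+\frac1{\sqrt\pi}\operatorname{Re}\Big[e^{-i\pi/4}\int_0^\infty e^{-iEy^2}\big\langle1-e^{-\Psi}\big\rangle\frac{dy}{y^2}\Big],\tag{8}$$

$$\Psi=q\,Q\big((1+i)gy\big),\qquad q=\tfrac12a^2y^4 .$$

Two steps need justification. The argument first gives (8) for $\operatorname{Im}E<0$, with $\operatorname{Re}\sqrt E$ as the first term, and only up to an additive constant. Since $|1-e^{-\Psi}|\le\min(2,q)$, the right side is continuous up to the real axis. The exponent is invariant under $E\to\bar E$ and subharmonic in $E$ [10]. It is therefore the limit of its averages over shrinking discs, and the identity extends to every real $E$.

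To fix the constant, let $E\to-\infty$. The integral vanishes by the Riemann–Lebesgue lemma. Differentiating $|E|\psi^2+\psi'^2$ gives $0\le\gamma\le a/(2|E|^{1/2})$, so the constant is zero.

By (7), $|\arg\Psi|\le\pi/4$, so (8) may be differentiated in $a$:

$$T\equiv a\frac{\partial\gamma}{\partial a}=\frac2{\sqrt\pi}\operatorname{Re}\Big[e^{-i\pi/4}\int_0^\infty e^{-iEy^2}\big\langle\Psi e^{-\Psi}\big\rangle\frac{dy}{y^2}\Big].\tag{9}$$

### Comparison with a frozen slope

At $g=0$ we have $e^{-\Psi}=e^{-q}=\langle e^{-iazy^2}\rangle$, and (8), (9) reduce to

$$\gamma_0=\big\langle\sqrt{(E+az)_+}\big\rangle,\qquad T_0=a\,\partial\gamma_0/\partial a .$$

This approximation was proposed in [3] and justified asymptotically in [3,4]. We now bound its error, and the error of its derivative, uniformly in $E$ and $a$.

Fix the bridge. Let $r=gy|b(s)-b(s')|$, and let a bar denote the mean over $s,s'$. Then

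$$Q=\overline{e^{-(1+i)r}},\qquad\bar r=gyd,\qquad d=\overline{|b(s)-b(s')|},$$

$$\langle d\rangle=\sqrt{2/\pi}\int_0^1\sqrt{s(1-s)}\,ds=\sqrt{2\pi}/8 .$$

Put $R=\operatorname{Re}Q$. The inequality $e^{-r}(|\cos r|+|\sin r|)\le1$ also bounds the derivative of $e^{-r}\cos r$, and it gives

$$|\operatorname{Im}Q|\le1-R,\qquad R\ge1-\bar r.\tag{10}$$

For larger $\bar r$ we compare kernels. The Fourier transform of $e^{-|r|}\cos r$ is

$$\frac{2(p^2+2)}{p^4+4}\ge\min(1,2/p^2).$$

The transform of the triangle $l^{-1}(1-|r|/l)_+$ is $\sin^2(pl/2)/(pl/2)^2$, which is at most $\min(1,2/p^2)$ when $l\ge\sqrt2$. As in (6), both kernels are integrated against the same nonnegative weight. Hence

$$R\ge l^{-1}(1-\bar r/l)\qquad(l\ge\sqrt2).\tag{11}$$

These bounds combine into

$$R\ge(1+c\bar r)^{-4},\qquad c=27/64.\tag{12}$$

Indeed, for $\bar r\ge1/\sqrt2$ take $l=2\bar r$. Then $R\ge1/(4\bar r)$, while $(1+c\bar r)^4\ge\frac{256}{27}c\bar r=4\bar r$ by the arithmetic–geometric mean inequality. On $[0,2-\sqrt2]$ use (10), and on $[2-\sqrt2,1/\sqrt2]$ use (11) with $l=\sqrt2$. These two bounds are linear and the right side of (12) is convex, so it suffices to check the endpoints. The only remaining one is $\bar r=2-\sqrt2$, where both bounds equal $0.4142\ldots$ and the right side is $0.4133\ldots$.

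Now let $\phi$ be an entire function, and integrate $\phi'(\zeta)$ along the segment from $q$ to $qQ$. On this segment $\nu=\operatorname{Re}\zeta$ runs over $[qR,q]$. Moreover $|d\zeta|\le\sqrt2\,|d\nu|$ by (10), and $|\operatorname{Im}\zeta|\le\nu$ by (7). By (12), the condition $qR\le\nu\le q$ implies

$$(a^2/2\nu)^{1/4}-cgd\le1/y\le(a^2/2\nu)^{1/4}.$$

For fixed $\nu$, such values of $y$ have measure at most $cgd$ with respect to $dy/y^2$. Exchanging the integrations gives

$$\int_0^\infty|\phi(\Psi)-\phi(q)|\frac{dy}{y^2}\le\sqrt2\,cgd\,J_\phi,\qquad J_\phi=\int_0^\infty\sup_{|\eta|\le\nu}|\phi'(\nu+i\eta)|\,d\nu .$$

For $\phi=e^{-\zeta}$ we have $J_\phi=1$. For $\phi=\zeta e^{-\zeta}$,

$$J_\phi=\int_0^\infty\sqrt{(1-\nu)^2+\nu^2}\;e^{-\nu}d\nu\le2-\frac{3-\sqrt2}{e}<1.42 .$$

Here the root was bounded by $1-\nu(1-\nu)$ for $\nu\le1$ and by $1+\sqrt2(\nu-1)$ for $\nu\ge1$. Averaging over the bridge in (8) and (9), we obtain, for all real $E$ and all $a,g>0$,

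$$|\gamma-\gamma_0|\le\frac{27}{256}\,g,\qquad|T-T_0|\le0.3\,g.\tag{13}$$

In particular, $\gamma\to\infty$ as $a\to\infty$.

### Weak noise

At small $a$ the errors in (13) exceed the effect of the noise, so a different estimate is needed. Let $E=\kappa^2$ with $\kappa>0$. Let $H=-d^2/d\tau^2+\kappa^2$ on $[0,L]$ with Dirichlet conditions, and put $K=aH^{-1/2}zH^{-1/2}$. This operator is self-adjoint and of trace class.

Let $\psi_\pm$ solve (3) with noise $\pm z$ and data $\psi(0)=0$, $\psi'(0)=1$. The Gelfand–Yaglom formula [11] states that

$$\psi_\pm(L)=\kappa^{-1}\sinh(\kappa L)\,\det(1\pm K).$$

For real $x$ we have $\ln|1-x|=\frac12\ln(1-2x+x^2)\le-x+x^2/2$. Applying this to the eigenvalues of $K^2$ gives

$$\ln|\psi_+(L)\psi_-(L)|-2\ln\frac{\sinh\kappa L}{\kappa}+\operatorname{tr}K^2\le\tfrac12\operatorname{tr}K^4.\tag{14}$$

We divide by $L$ and let $L\to\infty$. Because the direction process is tight and strong Feller with transition densities, $\ln[\psi^2/(\psi^2+\psi'^2)]$ stays bounded in probability. Hence $L^{-1}\ln|\psi_\pm(L)|\to\gamma$ in probability.

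The kernel of $H^{-1}$ lies between $0$ and $G(\tau-\tau')$, where $G(\tau)=e^{-\kappa|\tau|}/2\kappa$, and it approaches $G$ away from the ends. The variance of $\operatorname{tr}K^2$ is $O(L)$. Therefore $L^{-1}\operatorname{tr}K^2\to a^2M$ in probability, where

$$M=\int G^2C\,d\tau=\int\hat G\,\Sigma\,\frac{dp}{2\pi}=\frac1{2\kappa^2(2\kappa+g)} .$$

Here $\Sigma$ is the Fourier transform of $GC$.

The average of $\operatorname{tr}K^4$ is a sum of three Wick pairings with positive integrands. After division by $La^4$, each of the two noncrossing pairings is at most $\int\hat G^2\Sigma^2\,dp/2\pi$. The crossing pairing is at most

$$\int\hat G(p)\hat G(p+p_1)\hat G(p+p_1+p_2)\hat G(p+p_2)\,\hat C(p_1)\hat C(p_2)\,\frac{dp\,dp_1dp_2}{(2\pi)^3}.$$

It obeys the same bound, as one sees by replacing the product of the first and third factors with half the sum of their squares. Finally, $\hat G\Sigma\le\hat G(0)\Sigma(0)=1/[\kappa^3(\kappa+g)]$. Fatou's lemma applied to (14) now gives

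$$\gamma\le\kappa-\frac{a^2}{4\kappa^2(2\kappa+g)}\left[1-\frac{3a^2}{2\kappa^3(\kappa+g)}\right].\tag{15}$$

### A single threshold for $g\le1/2$

Write $\gamma_0=\sqrt a\,F(x)$, where $x=E/a$ and $F(x)=\langle\sqrt{(x+z)_+}\rangle$. The function $F$ is smooth, with $F,F'>0$. The Gaussian identity $a\,\partial_a\gamma_0=a^2\partial_E^2\gamma_0$ gives

$$T_0=\sqrt a\,F'',\qquad F''=\tfrac12F-xF'.$$

It follows that $(e^{x^2/2}F'')'=-\frac12e^{x^2/2}F'<0$. Thus $F''$ can change sign only once, from plus to minus. For $x>0$, the ratio $h(x)=F/\sqrt x=\gamma_0/\sqrt E$ satisfies $h'=-x^{-3/2}F''$. On any interval it therefore takes its maximum at an endpoint.

The Taylor coefficients of $F$ obey $c_{j+2}=-(j-\frac12)c_j/[(j+1)(j+2)]$, so

$$F=c_0\Big(1+\frac{x^2}4-\frac{x^4}{32}+\frac{7x^6}{1920}-\dots\Big)+c_1\Big(x-\frac{x^3}{12}+\frac{x^5}{96}-\frac{x^7}{896}+\dots\Big),$$

$$c_0=\frac{2^{-1/4}\Gamma(3/4)}{\sqrt{2\pi}}\approx0.41109,\qquad c_1=\frac{2^{1/4}\Gamma(5/4)}{\sqrt{2\pi}}\approx0.43002 .$$

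At the points used below the tails alternate and decrease. The displayed terms give

$$F(0.4)<0.597,\qquad F''(0.4)>0.101,\qquad F(1.25)<1.03 .$$

On $[0,0.4]$ the function $F''$ is positive and decreasing, and for $x\le0$ we have $F''\ge F/2$. Consequently

$$h<0.944\quad(0.4\le x\le1.25),\qquad T_0\ge0.169\,\gamma_0\quad(x\le0.4).\tag{16}$$

Now let $g\le1/2$ and $E\le1$, and suppose that $\gamma\ge1$ at some $a>0$. By (13), $\gamma_0\ge1-27/512>0.947$. Two ranges of $x$ are then excluded:

- If $x\ge1.25$, then $a^2\le0.64\,\kappa^4$, and (15) gives $\gamma<\kappa\le1$.
- If $0.4\le x\le1.25$, then (16) gives $\gamma_0<0.944$.

Hence $x<0.4$, and (13) and (16) yield

$$T\ge0.169\times0.947-0.15>0.01.\tag{17}$$

So $\gamma$ increases strictly with $a$ wherever $\gamma\ge1$. For small $a>0$ we have $\gamma<1$, by continuity if $E<1$ and by (15) if $E=1$. For large $a$ we have $\gamma>1$. *The level $\gamma=1$ is therefore crossed exactly once.*

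The first bound in (13) also locates the crossing. Take the example of [3], with $\sigma=10$, $\beta=8/3$, $\rho=1/2$, so that $E=101/121$ and $g=16/33$. At the threshold, $1.0385<h(x)<1.1506$. Since $h(0.18)\approx1.1587$ and $h(0.26)\approx1.0378$, we get $0.18<x<0.26$, and hence $22<\hat\alpha_c<33$. The numerical estimate reported in [3] is $27.7$.

### Re-entrance

Let $g$ be arbitrary. At $a^2=\kappa^3(\kappa+g)/3$, the bound (15) gives

$$\gamma\le\kappa-\frac{\kappa(\kappa+g)}{24(2\kappa+g)}<\frac{47}{48}\,\kappa.\tag{18}$$

If $1<E\le1.04$, the right side is less than $1$. On the other hand, $\gamma\to\kappa>1$ as $a\to0$, and $\gamma\to\infty$ as $a\to\infty$. *An interval of fluxless states thus separates the avalanche phases at weak and strong noise.*

### Shape of the fluxless domain

We next show that $\gamma/g$ decreases with $g$. The Fourier transform of the distribution of $w$ used here goes back to [12]. The monotonicity is analogous to that of principal eigenvalues under an incompressible drift [13].

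Take $\operatorname{Im}E>0$ and normalize $\psi(0)=1$. Then

$$\operatorname{Im}w(0)=\operatorname{Im}E\int_{-\infty}^0|\psi|^2d\tau>0 .$$

Put $l=(1+|E|+a\max_{[-1,0]}|z|)^{-1/2}$. On $[-l,0]$ we have $|\psi''|\le l^{-2}|\psi|$, so the integral is at least $\mathrm{const}\cdot l^3|w(0)|^2$. Hence $|w(0)|\le\mathrm{const}/(l^3\operatorname{Im}E)$, and $w$ has all moments.

Regard the conditional average $f(\omega)=\langle e^{i\omega w(0)}\,|\,z(0)\rangle$, for $\omega\ge0$, as a vector in $L^2$ of the Gaussian law of $z$. It is twice differentiable in $\omega$, with $f(0)=1$. As $\omega\to\infty$, $f$ tends to zero and $f_\omega$ stays bounded.

The generator of $z$ is $-g\mathcal N$, where $\mathcal N=-\partial_z^2+z\partial_z$ is self-adjoint and nonnegative, with the polynomials as a core. The process $w$ depends only on the past of $z$ and obeys $w'=E+az-w^2$. Stationarity of $\langle e^{i\omega w}P(z)\rangle$ for all polynomials $P$ therefore gives

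$$f_{\omega\omega}+(E+az)f=-\frac{ig}{\omega}\mathcal Nf.\tag{19}$$

Multiply (19) by $\bar f$, average, take the imaginary part and integrate over $\omega$. This yields

$$\gamma\ge g\int_0^\infty\langle\bar f\,\mathcal Nf\rangle\frac{d\omega}\omega .$$

Let a tilde refer to a second rate $\tilde g$. Integrating the $\omega$-derivative of $\langle\tilde ff_\omega-f\tilde f_\omega\rangle$ gives

$$\langle w\rangle-\langle\tilde w\rangle=(g-\tilde g)\int_0^\infty\langle\tilde f\,\mathcal Nf\rangle\frac{d\omega}\omega .$$

By the Cauchy–Schwarz inequality,

$$|\gamma-\tilde\gamma|\le|g-\tilde g|\sqrt{\gamma\tilde\gamma/(g\tilde g)} .$$

This passes to real $E$ by continuity. Letting $\tilde g\to g$, we obtain

$$|g\,\partial\gamma/\partial g|\le\gamma.\tag{20}$$

So $\gamma/g$ is nonincreasing. It is real-analytic, because by (7) the integral in (8) is analytic in $|\arg g|<\pi/4$. It diverges as $g\to0$ by (13), and hence it is strictly decreasing. Rescaling time in (3) gives

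$$\gamma(\mu^2E,\mu^2a,g)=\mu\,\gamma(E,a,g/\mu).$$

*Thus $\gamma$ increases strictly from $0$ to $\infty$ along every ray from the origin of the half-plane $(E,a)$, $a>0$.*

### Rapidly relaxing slope

Finally, let $g\to\infty$ with $D=a^2/g$ bounded. Put $\Lambda=\int|B|^2dp/2\pi$. This is the self-intersection local time of the bridge, and it has finite mean. By (6),

$$\Psi\to\frac{D\Lambda y^3}{1+i},\qquad|\Psi|\le D\Lambda y^3 .$$

By dominated convergence in (8) and (9), $\gamma\to\gamma_\infty$ and $T\to T_\infty=2D\,\partial_D\gamma_\infty$, uniformly for bounded $E$ and $D$.

The Thouless and Feynman–Kac relations also hold for a white-noise potential with correlator $2D\delta(\tau)$, the exponent in (5) being $D\Lambda\theta^{3/2}/\sqrt2$ [9,14]. Hence $\gamma_\infty$ is the white-noise exponent, which is known in closed form [7, Eq. (24)]:

$$\gamma_\infty=\tfrac12D^{1/3}m_1 .$$

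Here $m_j$ are the moments of the probability density proportional to $s^{-1/2}e^{\chi s-s^3/12}$ on $s>0$, and $\chi=ED^{-2/3}$. With $V=m_2-m_1^2=dm_1/d\chi$, we have

$$T_\infty=\tfrac13D^{1/3}(m_1-2\chi V).$$

Suppose that $0\le E\le\gamma_\infty^2$, that is, $0\le\chi\le m_1^2/4$. Integration by parts gives $m_3=2+4\chi m_1\le2+m_1^3$. Also, $m_3-m_1^3$ is the mean of $(s-m_1)^2(s+2m_1)$, so it is at least $2m_1V$. Thus $m_1V\le1$, and

$$T_\infty\ge\gamma_\infty/3>0.\tag{21}$$

Choose $D_1$ with $\gamma_\infty(0,D_1)>1$. Since $\gamma_\infty$ increases with $E$, for large $g$ we have $\gamma>1$ at $D=D_1$ for all $0\le E\le1$. Monotonicity along rays extends this to all $D\ge D_1$.

Suppose there were a sequence of points with $g\to\infty$, $0\le E\le1$, $\gamma=1$ and $T\le0$. Along it $D<D_1$, so we may assume that $(E,D)$ converges. A positive limit of $D$ contradicts (21). If $D\to0$, then (8) forces $E\to1$, and (15) gives $\gamma<\sqrt E\le1$, again a contradiction. *For all sufficiently large $g$ and $0\le E\le1$, we therefore have $T>0$ wherever $\gamma=1$, and the threshold is unique.*

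## 4. Conclusion

For the full three-variable model with slope noise we have proved four statements. In them $g=2\epsilon/[\delta(1+\epsilon)]$ and $S_*=-(1-\epsilon)^2/4\epsilon$.

1. **Single threshold.** Let $\delta\ge4\epsilon/(1+\epsilon)$, that is, $4\beta\le1+\sigma$. For each $S_0\le1$ there is one intensity $I_c\in(0,\infty)$ such that the pile is fluxless for $0<I<I_c$ and has a stationary flow for $I>I_c$. At this threshold $|\gamma_0-1|\le27g/256$. In particular, $\alpha_\star=\alpha^\star$ for the classical Lorenz parameters and every $\rho<1$.

2. **Fast slope.** There is an absolute constant $g_1$ such that the threshold is also unique when $g\ge g_1$ and $S_*\le S_0\le1$. This covers the regime $\epsilon\approx1$, $\delta\ll1$ singled out in [1].

3. **Re-entrance.** Let $\epsilon,\delta$ be arbitrary and $1<S_0\le1+(1+\epsilon)^2/(100\epsilon)$. The flow exists at weak noise, disappears on an interval of intermediate intensities, and exists again at strong noise. So the expectation of [3] that $\alpha^\star=0$ for all $\rho>1$ fails for every $\sigma$ and $\beta$.

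4. **Star-shaped fluxless domain.** For all $\epsilon,\delta$, each ray from $(S_*,0)$ into the half-plane $(S_0,\sqrt I)$, $I>0$, crosses the phase boundary exactly once. In particular, an undriven pile with $\epsilon=1$ has a single critical intensity for every $\delta$.

Weak slope noise thus raises the critical slope, as the adiabatic line $S_c=1+2I$ of [1] suggests. At any fixed relaxation times this trend reverses, and strong noise produces a flow at every driven slope.

Some questions remain open. We have not computed $g_1$. Uniqueness in $I$ at fixed $S_0\ne S_*$ is not proved for $1/2<g<g_1$, nor for $S_0<S_*$ when $g>1/2$. We have also not determined the exact number of thresholds for $S_0>1$, or the behavior at $I=I_c$.
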